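\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Exa}{Example}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mel}[3]{\langle #1|#2|#3\rangle}
\newenvironment{prf}{\par\noindent{\it Proof:} }{\hfill{\it q.e.d.}\par\medskip}

\begin{document}
\title{How Many Solutions Can an Ambiguous Prior Have?\\
An Exponential Bound from a Complex Gaussian Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prior knowledge of the form ``$h$ resembles one of several templates'' leads to
non--convex error functionals whose Boltzmann factors are gaussian mixtures.
For $N$ templates with a common covariance, the published bounds on the number
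of stationary points are of order $2^{N^2/2+O(N\log N)}$.
We prove the bound $900^N(\kappa\ln e\kappa)^{(N-1)/2}$ for affinely independent
templates, where $\kappa$ is the condition number of their centered Gram matrix.
It holds for all temperatures, mixture weights and measured values, in every
dimension, and it includes degenerate stationary points.
It extends to conjunctions of several disjunctions.
Under any fixed bound on $\kappa$ the maximal number of stationary points is
therefore $2^{\Theta(N)}$.
The proof does not use fewnomial theory.
It continues the stationarity equations to complex fields and bounds the number
of their solutions by a gaussian integral.
Appendix~\ref{psh} contains the complex analysis needed for this step.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that an unknown number $h$ is believed to lie near $+1$ OR near $-1$.
If both alternatives are modeled by gaussians of variance $1/\beta$, the
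stationary points of the posterior solve
\[
h=\tanh(\beta h+b),
\]
where $b$ encodes the weights of the alternatives.
This small example shows two things:
1.\ there can be more solutions than alternatives, and
2.\ no choice of $\beta$ and $b$ produces more than three.
We ask what becomes of the second statement when $h$ is a function and there
are $N$ alternatives.

Lemm \cite{Lemm} built error functionals for such situations from
{\it quadratic concepts}, each consisting of a template function and a
quadratic distance. His mixture model implements their disjunction.
He derived its stationarity equation, observed that for equal covariances all
solutions lie in the convex hull of the component solutions, and determined the
bifurcation for two templates. His case for the practicability of the model
rests in part on control over the number of minima, but no bound for
general $N$ is given.

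The question has since been studied as that of the modes and critical points
of a gaussian mixture. Three components with equal covariance can have four
modes \cite{CW} and never have more \cite{OK}. Components at the vertices of a
regular simplex can have exponentially many critical points \cite{EFR}.
That the critical set is always finite was proved only recently, by means of
Ax's transcendence theorem \cite{Wang,AR,Okuno}.
The general upper bounds come from Khovanskii's theory of fewnomials
\cite{Khov}. The first is due to Am\'endola, Engstr\"om and Haase \cite{AEH}.
For affinely independent means with equal covariance, the best bound known to
us is Nguyen's \cite{Nguyen}, which allows
\begin{equation}
2^{\binom{N-1}{2}+1}\,(2N)^{N-1}
\label{nguyen}
\end{equation}
nondegenerate critical points. Its exponent is quadratic in $N$, whereas that
of the examples is linear. Determining the true growth is posed as an open
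problem in \cite{AR}.

We close this gap for well conditioned templates.
Theorem~\ref{main} replaces (\ref{nguyen}) by
\begin{equation}
900^N\,(\kappa\ln e\kappa)^{(N-1)/2},
\label{ours}
\end{equation}
where the condition number $\kappa$ depends on the shape of the template
simplex only. It does not depend on the temperature, the weights or the measured values.
The bound is $2^{O(N)}$ for bounded $\kappa$, which is the correct order.
It is $2^{O(N\log N)}$ for polynomially bounded $\kappa$, and for large $N$ it
is smaller than (\ref{nguyen}) throughout the range $\kappa\le 2^N$.

Section~\ref{concepts} defines the model and its condition number.
In Section~\ref{classes} the solutions are sorted into exponentially many
classes of small diameter. For each class we continue the equations to complex
fields and construct a weight which is not too small on the class and
suppresses distant complex solutions (Section~\ref{complex}).
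The weighted number of all complex solutions is then bounded by a gaussian
integral (Sections~\ref{integral} and~\ref{result}).
Section~\ref{examples} gives matching examples and treats noisy templates.

We add two remarks, on the scope of the result and on the origin of the method.

The theorem requires affinely independent templates. This is the generic
situation for a limited number of prototypes in a function space.
It excludes mixtures with many components in a space of low dimension, and
for those we do not improve the known bounds.

Counting stationary states by an integral over a Jacobian is familiar from the
Kac--Rice formula and from spin glasses \cite{BM}. There, and in the complex
versions \cite{EK,Mal}, one obtains an average over random parameters.
Bounds for an individual holomorphic system are harder to get. In several
variables the growth of a map does not control the number of its zeros
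\cite{CS}. One can count coarsely \cite{BPPSS}, or use a lower bound for the
map on a complex sphere, as is done with high probability for gaussian
mixtures with random centers in \cite{HSW}. We pass from the average to the
individual system by the classical fact that direct images of plurisubharmonic
functions are plurisubharmonic. The main new ingredient is the weight of
Section~\ref{complex}, which makes this fact applicable uniformly in all
parameters.

\section{Mixtures of quadratic concepts}
\label{concepts}

\subsection{Definitions}

Functions $h$ are represented on a mesh, $h\in\R^q$. The number $q$ will not
enter the bound. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the
standard scalar product and norm, $\mel{h}{K}{h}=\langle h,Kh\rangle$, and
$\mathbf 1$ for an identity matrix.

\begin{Def}
(Conjunction of disjunctions)
Let $\{1,\dots,N\}$ be divided into blocks $\I_1,\dots,\I_L$ of sizes
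$N_l\ge2$. Let $K_0,\dots,K_L$ be symmetric positive semi--definite concept
operators whose sum $K$ is positive definite.
For templates $t_0,\dots,t_N$, weights $p_i>0$ and inverse temperature
$\beta>0$ the error functional is
\begin{equation}
E(h)=\frac\beta2\mel{h-t_0}{K_0}{h-t_0}
-\sum_{l=1}^L\ln\sum_{i\in\I_l}p_i\,
e^{-\frac\beta2\mel{h-t_i}{K_l}{h-t_i}} .
\label{E}
\end{equation}
\end{Def}

The first term collects the training data and all unambiguous priors.
Each block is a disjunction, and the blocks are combined by AND.
For $L=1$ and $K_0=0$, the function $e^{-E}$ is proportional to a general
gaussian mixture with common covariance $(\beta K)^{-1}$.
This is the model of \cite[Theorem~1]{Lemm} with equal covariances, since
$h$--independent terms of the component energies can be absorbed in the $p_i$.

\begin{Def}
(Condition number)
Put $s_i=K^{-1/2}K_lt_i$ for $i\in\I_l$, and $Sy=\sum_iy_is_i$.
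Let $V\subset\R^N$ consist of the vectors whose sum over each block vanishes.
Its dimension is $n=N-L$.
Let $\sigma_-$ and $\sigma_+$ be the minimum and maximum of $|Sy|$ over unit
vectors $y\in V$. The templates are called independent if $\sigma_->0$.
Their condition number is then $\kappa=(\sigma_+/\sigma_-)^2$.
\end{Def}

For $L=1$ and $K_0=0$ independence means affine independence, and $\kappa$ is
the ratio of the largest to the smallest nonzero eigenvalue of the matrix
$\mel{t_i-\bar t}{K}{t_j-\bar t}$, where $\bar t$ is the mean template.
In general $\kappa$ does not depend on $\beta$, on the $p_i$, or on the data
template $t_0$.

From now on the templates are independent, and we divide all $s_i$ by
$\sigma_-$. Thus
\begin{equation}
|y|^2\le|Sy|^2\le\kappa|y|^2\qquad(y\in V).
\label{norm}
\end{equation}
We abbreviate $\Lambda=\ln(e\kappa)\ge1$.

\subsection{From templates to mean field equations}

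As usual for mixtures, the stationarity equation can be written in terms of the
posterior weights of the components.

\begin{Pro}
(Mean field form)
Let $\gamma=\beta\sigma_-^2$. There are real numbers $b_i$ such that the
stationary points of $E$ correspond one to one to the solutions
$z\in(0,\infty)^N$ of
\begin{equation}
z_i=\gamma\,\frac{e^{\langle s_i,Sz\rangle+b_i}}
{\sum_{k\in\I_l}e^{\langle s_k,Sz\rangle+b_k}}
\qquad(i\in\I_l,\ 1\le l\le L).
\label{mf}
\end{equation}
For two solutions $z$ and $a$, the difference $y=z-a$ lies in $V$, and
\begin{equation}
\sum_iu_i\ln\frac{z_i}{a_i}=\langle Su,Sy\rangle
\qquad\mbox{for all }u\in V.
\label{two}
\end{equation}
\end{Pro}

\begin{prf}
For $i\in\I_l$ let $w_i(h)$ be the $i$th term of the inner sum in (\ref{E})
divided by that sum. The gradient of $E$ vanishes exactly if
\[
Kh=K_0t_0+\sum_l\sum_{i\in\I_l}w_i(h)K_lt_i .
\]
In the variable $x=\beta\sigma_-(K^{1/2}h-K^{-1/2}K_0t_0)$ this reads
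$x=S(\gamma w)$. Moreover $\beta\langle h,K_lt_i\rangle$ and
$\langle s_i,x\rangle$ differ by a constant. So within each block $w_i$ is
proportional to $e^{\langle s_i,x\rangle+b_i}$ for suitable $b_i$.
The correspondence is $z=\gamma w$, with inverse $x=Sz$.
All solutions have block sums $\gamma$, and
$\ln(z_i/a_i)-\langle s_i,Sy\rangle$ is constant on blocks. This gives
(\ref{two}).
\end{prf}

\section{Counting stationary points}

\subsection{Classes of nearby solutions}
\label{classes}

At low temperature the solutions of (\ref{mf}) can be arbitrarily far apart.
We first show that a coarse label locates a solution up to a distance which is
independent of the temperature.

Put $\theta=\kappa^{-1/2}$. For a solution $z$, call the index $i$
{\it small} if $z_i\le\theta$, {\it medium} if $\theta<z_i\le2$, and
{\it large} if $z_i>2$. Two solutions belong to the same {\it class} if all
indices have the same type for both, and the integers
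\begin{equation}
\Big\lceil\theta^{-1}\sum_{i\in\I_l\ {\rm small}}z_i\Big\rceil
\qquad(1\le l\le L)
\label{label}
\end{equation}
agree.

\begin{Pro}
\label{cls}
(Number and diameter of classes)
There are at most $4.5^N$ classes. Two solutions $z$, $a$ of the same class
satisfy $|S(z-a)|^2\le18\Lambda N$.
\end{Pro}

\begin{prf}
There are $3^N$ assignments of types. Given the types, the $l$th integer
(\ref{label}) has at most $N_l\le(3/2)^{N_l}$ possible values.
This proves the first claim.

Let $y=z-a$ and $d=|Sy|$. Define $u\in V$ as follows.
Put $u_i=y_i$ for small $i$. In each block which contains an index that is not
small, choose one such index and give $u$ there the value which makes the block
sum zero. Put $u_i=0$ at all remaining indices.
A block with only small indices has sum zero already.
By the definition of a class $|u_i|\le\theta\le1$ for every $i$, so
$|Su|\le\sqrt N$ by (\ref{norm}). Applying (\ref{two}) to $y-u$ gives
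\[
d^2=\langle Su,Sy\rangle+\sum_i(y_i-u_i)\ln\frac{z_i}{a_i}
\le d\sqrt N+\sum_{i\ {\rm not\ small}}(|y_i|+1)\Big|\ln\frac{z_i}{a_i}\Big| .
\]
For large $i$ we have $|\ln(z_i/a_i)|\le|y_i|/2$. By (\ref{norm}) these indices
contribute at most $d^2/2+d\sqrt N/2$.
A medium index contributes at most $3\ln(2\sqrt\kappa)$. Hence
\[
d^2\le3d\sqrt N+6N\ln(2\sqrt\kappa)
\le\frac{d^2}2+\frac92N+6N\ln(2\sqrt\kappa),
\]
and $d^2\le(9+12\ln2+6\ln\kappa)N\le18\Lambda N$.
\end{prf}

\subsection{Complex fields and a confining weight}
\label{complex}

Fix one solution $a$ of (\ref{mf}). Choose a reference index $j_l$ in each
block, and let $J$ be the set of the other $n$ indices.
Every $\xi\in\R^J$ has a unique extension $\hat\xi\in V$.
Define symmetric matrices $G$ and $Q$ by
\[
\xi^TG\xi=|S\hat\xi|^2,\qquad \xi^TQ\xi=|\hat\xi|^2 .
\]
Thus $Q$ is the identity plus a matrix of ones on each block, and (\ref{norm})
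gives
\begin{equation}
\mathbf 1\preceq Q\preceq G\preceq\kappa Q .
\label{G}
\end{equation}
On $\C^J$ we use the norm
\[
\|v\|^2=\bar v^TG^{-1}v=\|\re v\|^2+\|\im v\|^2 .
\]

For a complex field $v\in\C^J$, extended by $v_{j_l}=0$, put
\begin{equation}
z_i(v)=\gamma\,\frac{a_ie^{v_i}}{\sum_{k\in\I_l}a_ke^{v_k}}
\qquad(i\in\I_l).
\label{zv}
\end{equation}
These functions are holomorphic and without zeros on the open set
$X\subset\C^J$ where no denominator vanishes. On $X$ define
\[
y(v)=z(v)-a,\qquad \eta(v)=G\,y_J(v),\qquad F(v)=v-\eta(v),
\]
where a subscript set denotes restriction to those indices.
The real and imaginary parts of $y$ lie in $V$, so
\begin{equation}
\|\eta\|^2=\bar y_J^TG\,y_J\ge\sum_{i=1}^N|y_i|^2 .
\label{eta}
\end{equation}

Every solution $z$ of (\ref{mf}) gives a real zero of $F$. Indeed, put
$v_i=\ln(z_i/a_i)-\ln(z_{j_l}/a_{j_l})$ for $i\in\I_l$. Then $z(v)=z$, and
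(\ref{two}) with $u=\hat\xi$ says $\xi^Tv=\xi^TGy_J$ for all $\xi$. Hence
\begin{equation}
F(v)=0,\qquad\|v\|=|S(z-a)| .
\label{real}
\end{equation}
Different solutions give different zeros.

The map $F$ may also have infinitely many complex zeros, so they have to be
counted with a weight. The logarithm of the weight is to be pluriharmonic, that
is, locally the real part of a holomorphic function.
To find it, consider the cross term in $\|\re F\|^2$.
Since $\ln(|z_i|/a_i)-\re v_i$ is constant on blocks and $\re y\in V$,
\begin{equation}
(\re v)^TG^{-1}\re\eta=(\re v)^T\re y_J
=\sum_{i=1}^N\re y_i\,\ln\frac{|z_i|}{a_i}
=\sum_{i=1}^N(\ell_i+r_i).
\label{cross}
\end{equation}
Here, with $c_i=\max(a_i,1)$,
\[
\ell_i=\ln\frac{c_i}{a_i}\,\re y_i-a_i\ln\frac{|z_i|}{a_i},
\qquad
r_i=\re z_i\,\ln\frac{|z_i|}{c_i}+a_i\ln\frac{c_i}{a_i}.
\]
The term $\ell_i$ is not bounded uniformly in $a_i$, but it is pluriharmonic
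and can be cancelled by the weight. The remainder $r_i$ will turn out to be
subquadratic in $y_i$, uniformly in $a_i$. We therefore choose
\begin{equation}
\phi(v)=\frac34\re\big(v^TG^{-1}v\big)-2\sum_{i=1}^N\ell_i(v),
\label{phi}
\end{equation}
which is pluriharmonic on $X$.

\begin{Pro}
\label{weight}
(Confinement)
\begin{itemize}
\item[1.] Everywhere on $X$,
$\ \phi-\|F\|^2\le70N-\frac14\|v\|^2-\frac16\|\eta\|^2$.
\item[2.] For every real $c$ the set $\{v\in X:\phi-\|F\|^2\ge c\}$ is compact.
\item[3.] At the zeros of $F$ which come from solutions in the class of $a$,
$\ \phi\ge-25\Lambda N$.
\end{itemize}
\end{Pro}

\begin{prf}
We have $\re(v^TG^{-1}v)=\|\re v\|^2-\|\im v\|^2$.
Inserting (\ref{cross}) and completing the square in the imaginary parts gives
the identity
\begin{equation}
\begin{split}
\phi-\|F\|^2={}&-\tfrac14\|v\|^2-\|\re\eta\|^2-\tfrac13\|\im\eta\|^2\\
&-\tfrac32\|\im v-\tfrac23\im\eta\|^2+2\sum_ir_i .
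\end{split}
\label{id}
\end{equation}

1.\ Fix $i$, drop it from the notation, and put $t=|y|=|z-a|$.
We claim
\begin{equation}
r\le\frac2e+(1+t)\ln(1+t).
\label{r}
\end{equation}
First, $a\ln(c/a)\le1/e$. It remains to bound $|z|\,\big|\ln(|z|/c)\big|$,
for which there are three cases.
\begin{itemize}
\item If $|z|<c=1$, it is at most $1/e$.
\item If $|z|<c=a$, it is at most $a-|z|\le t\le(1+t)\ln(1+t)$.
\item If $|z|=c+\delta$ with $\delta\ge0$, then $\delta\le t$ and it equals
$(c+\delta)\ln(1+\delta/c)$. This expression is nonincreasing in $c$, and
$c\ge1$. So it is at most $(1+t)\ln(1+t)$.
\end{itemize}
This proves (\ref{r}). The tangent of the logarithm at $24$ gives
$\ln s\le2.2+s/24$. Together with $4.6\,t\le t^2/12+63.5$ this yields
\[
2r\le\frac4e+4.5+4.6\,t+\frac{t^2}{12}\le70+\frac{t^2}6 .
\]
By (\ref{eta}), $2\sum_ir_i\le70N+\|\eta\|^2/6$. Insert this in (\ref{id}).

2.\ The set is closed in $X$. By the first part and (\ref{eta}), both $v$ and
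$z(v)$ are bounded on it. If $v$ approaches a point outside $X$, a denominator
in (\ref{zv}) tends to zero and the corresponding $z_{j_l}$ becomes infinite.
So the set is bounded and closed in $\C^J$.

3.\ At such a zero $v=\eta$ is real, and (\ref{id}) becomes
$\phi=-\frac54\|v\|^2+2\sum_ir_i$.
Since $z_i>0$ and $a_i\le c_i\le a_i+1$,
\[
r_i\ge z_i\ln(z_i/c_i)\ge z_i-c_i\ge y_i-1 .
\]
As $\sum_iy_i=0$, we get $\sum_ir_i\ge-N$. By (\ref{real}) and
Proposition~\ref{cls}, $\phi\ge-22.5\Lambda N-2N\ge-25\Lambda N$.
\end{prf}

\subsection{The gaussian integral}
\label{integral}

In Appendix~\ref{psh} we show that part 2 of Proposition~\ref{weight} implies,
for every $\rho>0$,
\begin{equation}
\sum_{F(v)=0}e^{\rho\phi(v)}
\le\frac{\rho^n}{\pi^n\det G}\int_X|\det DF|^2\,e^{\rho(\phi-\|F\|^2)}\,dv .
\label{count}
\end{equation}
Here $DF$ is the complex Jacobian matrix and $dv$ is Lebesgue measure on
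$\C^J$. We choose $\rho=1/(200\Lambda)$. By part 1 of
Proposition~\ref{weight}, the right hand side is at most $e^{70\rho N}Z$, with
the partition sum
\[
Z=\frac{\rho^n}{\pi^n\det G}\int_X|\det DF|^2\,
e^{-\frac\rho4\|v\|^2-\frac\rho6\|\eta\|^2}\,dv .
\]
The Jacobian is not bounded uniformly in the temperature. However, each term
in its expansion is itself the Jacobian of a change of variables which makes
the integral gaussian.

\begin{Pro}
\label{Z}
(Partition sum)
$Z\le115^n(\kappa\Lambda)^{n/2}$.
\end{Pro}

\begin{prf}
We need three facts about principal submatrices $G_{BB}$, $B\subseteq J$:
\begin{equation}
\|v\|^2\ge\bar v_B^T(G_{BB})^{-1}v_B,\qquad
\det G_{BB}\le\det G,\qquad
\det G_{BB}\le(2\kappa)^{|B|}.
\label{facts}
\end{equation}
For the first, restrict the maximum in
$\|v\|^2=\max_\xi(2\re\bar\xi^Tv-\bar\xi^TG\xi)$ to vectors supported in $B$.
The second holds because the Schur complement of $G_{BB}$ is the inverse of a
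principal submatrix of $G^{-1}\preceq\mathbf 1$.
The third follows from (\ref{G}) and
$\det Q_{BB}=\prod_l(1+|B\cap\I_l|)\le2^{|B|}$.

Expansion in principal minors gives
\[
\det DF=\sum_{B\subseteq J}(-1)^{|B|}\Delta_B,\qquad
\Delta_B=\det\frac{\partial\eta_B}{\partial v_B},\qquad\Delta_\emptyset=1 .
\]
Let $Z_B$ be $Z$ with $\Delta_B$ in place of $\det DF$. By Minkowski's
inequality, $Z^{1/2}\le\sum_BZ_B^{1/2}$.
Fix $B$, and put $m=|B|$ and $C=J\setminus B$. We estimate $Z_B$ in three steps.

1.\ {\it Sum over windings.}
The set $X$ and the functions $\eta$ and $\Delta_B$ have period $2\pi\mathrm i$
in each $v_i$. We may therefore restrict $v_B$ to the strip $\Sigma$ where
$-\pi<\im v_i\le\pi$ for all $i\in B$, provided we sum the factor
$e^{-\rho\|\im v\|^2/4}$ over its translates by $2\pi\mathbb Z^B$.

Let $\omega$ be uniformly distributed on $[-\pi,\pi]^B\times\{0\}^C$.
Since $G\succeq\mathbf 1$, the mean of $\|\xi+\omega\|^2$ is at most
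$\|\xi\|^2+4m$ for every $\xi\in\R^J$. By Jensen's inequality,
$e^{-\rho\|\xi\|^2/4}$ is at most $e^{\rho m}$ times the mean of
$e^{-\rho\|\xi+\omega\|^2/4}$. The translated cubes tile $\R^B$.
So the sum over translates is at most
\[
\Theta(\im v_C)=\frac{e^{\rho m}}{(2\pi)^m}
\int_{\R^B}e^{-\frac\rho4\|(\xi_B,\,\im v_C)\|^2}\,d\xi_B ,
\]
which does not depend on $v_B$. By (\ref{facts}) we may also replace
$\|\re v\|^2$ by $(\re v_C)^T(G_{CC})^{-1}\re v_C$ and $\|\eta\|^2$ by
$\bar\eta_B^T(G_{BB})^{-1}\eta_B$.

2.\ {\it Integral over $v_B$.}
Fix $v_C$ such that the corresponding slice of $X$ is not empty.
On this slice $z(v)$ lies in the complex affine space $\mathcal A$ given by
\[
\frac{z_i}{a_i}=e^{v_i}\frac{z_{j_l}}{a_{j_l}}\quad(i\in C\cap\I_l),
\qquad\sum_{i\in\I_l}z_i=\gamma\qquad(1\le l\le L).
\]
In block $l$ the homogeneous equations leave $1+|B\cap\I_l|$ dimensions.
The block sum does not vanish identically there, since it takes the value
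$\gamma$. Hence $\mathcal A$ has dimension $m$.

The map $v_B\mapsto z$ is injective on the part of the slice in $\Sigma$,
because $z$ determines every $e^{v_i}$.
The map $z\mapsto\eta_B$ from $\mathcal A$ to $\C^B$ is affine.
If it is not bijective, then $\Delta_B$ vanishes on the slice.
If it is bijective, then $v_B\mapsto\eta_B$ is injective, with real Jacobian
$|\Delta_B|^2$. In both cases the integral over the part of the slice in
$\Sigma$ satisfies
\[
\int|\Delta_B|^2e^{-\frac\rho6\bar\eta_B^T(G_{BB})^{-1}\eta_B}\,dv_B
\le\Big(\frac{6\pi}\rho\Big)^m\det G_{BB}.
\]

3.\ {\it Integral over $v_C$.}
The real and imaginary parts contribute, respectively,
\[
\Big(\frac{4\pi}\rho\Big)^{\frac{n-m}2}\sqrt{\det G_{CC}}
\qquad\mbox{and}\qquad
\int\Theta=\frac{e^{\rho m}}{(2\pi)^m}
\Big(\frac{4\pi}\rho\Big)^{\frac n2}\sqrt{\det G}.
\]

Collecting the factors, we find
\[
Z_B\le4^{n-m}\Big(\frac{6e^\rho}{\sqrt{\pi\rho}}\Big)^m
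\det G_{BB}\sqrt{\frac{\det G_{CC}}{\det G}} .
\]
For our choice of $\rho$, $6e^\rho/\sqrt{\pi\rho}\le49\sqrt\Lambda$.
By (\ref{facts}) the determinants contribute at most
$\sqrt{\det G_{BB}\det G_{CC}}\le(2\kappa)^{n/2}$. Therefore
\[
Z^{1/2}\le(2\kappa)^{n/4}\big(2+7\Lambda^{1/4}\big)^n
\le9^n(2\kappa\Lambda)^{n/4},
\]
and the claim follows from $81\sqrt2<115$.
\end{prf}

\subsection{The exponential bound}
\label{result}

We can now combine the estimates.

\begin{The}
\label{main}
(Number of stationary points)
Let the templates of the error functional (\ref{E}) be independent with
condition number $\kappa$. Then for all $\beta>0$, all weights $p_i>0$ and all
data templates $t_0$, the functional has at most
\[
900^N\,(\kappa\ln e\kappa)^{(N-L)/2}
\]
stationary points, degenerate ones included.
In particular, (\ref{ours}) bounds the number of critical points of every
gaussian mixture with a common covariance and $N\ge2$ affinely independent
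means.
\end{The}

\begin{prf}
Take a nonempty class and choose $a$ in it. If it contains at least $M$
solutions, then (\ref{count}) and Proposition~\ref{weight} give
\[
M\,e^{-25\rho\Lambda N}\le e^{70\rho N}Z .
\]
Since $\rho(25\Lambda+70)\le95/200$, Proposition~\ref{Z} yields
$M\le e^{N/2}\,115^n(\kappa\Lambda)^{n/2}$.
There are at most $4.5^N$ classes, $n\le N$, and
$4.5\cdot\sqrt e\cdot115<900$.
\end{prf}

\begin{Rem}
(Comparison with the fewnomial bound)
\rm The bound (\ref{nguyen}) equals $2(N2^{N/2})^{N-1}$. Hence (\ref{ours}) is
smaller exactly if
\[
450^{1/(N-1)}\,900\sqrt{\kappa\ln e\kappa}<N\,2^{N/2}.
\]
This holds for $\kappa\le100$ as soon as $N\ge22$, and for all $\kappa\le2^N$
when $N$ is sufficiently large. The constant $900$ has not been optimized.
\end{Rem}

\begin{Rem}
(Function spaces)
\rm Only the Gram matrix of the vectors $s_i$ enters the proof.
The theorem therefore holds also for $h$ in a real Hilbert space, if the $K_l$
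are bounded and $K$ has a bounded inverse.
\end{Rem}

\section{Examples}
\label{examples}

The first two examples are standard. They show that the exponent in
Theorem~\ref{main} has the right order.

\begin{Exa}
(Regular simplex)
\rm Take $L=1$, $K_0=0$, $K=\mathbf 1$, equal weights and orthonormal
templates, as in \cite{EFR}. Then $\kappa=1$, and (\ref{mf}) says that
$\ln z_i-z_i$ is independent of $i$ and that $\sum_iz_i=\beta$.
For a nonempty proper subset of the indices and $\tau>0$, put
$z_i=\tau/(1-e^{-\tau})$ on the subset and $z_i=\tau/(e^\tau-1)$ off it.
These two values have difference $\tau$ and ratio $e^\tau$, so the first
condition holds. The sum $\sum_iz_i$ tends to $N$ as $\tau\to0$ and to infinity
as $\tau\to\infty$. For $\beta>N$ every such subset thus gives a solution.
Together with the uniform solution there are at least $2^N-1$.

Hence, for every fixed $\kappa_0\ge1$, the maximal number of critical points of
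an $N$--component mixture with common covariance and $\kappa\le\kappa_0$ is
$2^{\Theta(N)}$.
\end{Exa}

\begin{Exa}
(Coupled binary alternatives)
\rm Let $A$ be a positive definite $L\times L$ matrix and $e_1,\dots,e_L$ the
standard basis. Take $K_0=0$, $K_l=\mathbf 1/L$, and the two templates
$\pm LA^{1/2}e_l$ in block $l$. With $h=A^{1/2}\mu$ the stationarity equations
are the mean field equations of an Ising model,
\[
\mu_l=\tanh\big(\beta(A\mu)_l+f_l\big),
\]
where the fields $f_l$ are set by the weights. Here $N=2L$, and $\kappa$ is the
condition number of $A$. So there are at most
$\big(900^2\sqrt{\kappa\ln e\kappa}\big)^L$ solutions, for all fields and
temperatures.

For $A=\mathbf 1$, $f=0$ and $\beta>1$ we have, up to a constant,
$E=\sum_l(\beta h_l^2/2-\ln\cosh\beta h_l)$, which has $2^L$ local minima.
In the class (\ref{E}) with bounded $\kappa$, the maximal number of local
minima is therefore also exponential in $N$.
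\end{Exa}

The last example shows that on a fine mesh the hypothesis of the theorem is met
after any given set of templates has been slightly blurred.

\begin{Exa}
(Noisy templates)
\rm Let $L=1$, $K_0=0$ and $q\ge10N$. Let $t_1^0,\dots,t_N^0$ be arbitrary
templates, possibly dependent, scaled so that $\sigma_+\le1$. Put
\[
t_i=t_i^0+\delta\,q^{-1/2}K^{-1/2}g_i ,
\]
with $\delta>0$ and independent standard gaussian vectors $g_i$.
We use the following fact \cite[Theorem~II.13]{DS}.
For a $k\times n$ standard gaussian matrix with $k\ge n$, the largest singular
value exceeds $\sqrt k+\sqrt n+\tau$ with probability at most $e^{-\tau^2/2}$.
The smallest falls below $\sqrt k-\sqrt n-\tau$ with at most the same
probability.

In an orthonormal basis of $V$, the noise adds to the unnormalized map $S$ a
$q\times n$ standard gaussian matrix times $\delta/\sqrt q$.
To bound $\sigma_-$, project onto the orthogonal complement of the unperturbed
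image of $V$, which has dimension at least $0.9\,q$.
With $\tau=\sqrt{q/10}$ we find, with probability at least $1-2e^{-q/20}$,
\[
\sigma_-\ge\frac\delta{\sqrt{10}},\qquad
\sigma_+\le1+\delta\Big(1+\frac2{\sqrt{10}}\Big),\qquad
\sqrt\kappa\le6+\frac4\delta .
\]
On this event there are at most $C_\delta^N$ stationary points, with $C_\delta$
depending on $\delta$ only. This holds simultaneously for all weights and
temperatures, even if they are chosen after the noise is known.
\end{Exa}

\section{Conclusion}

For independent templates, the number of stationary points of a mixture of
quadratic concepts with equal covariances is at most exponential in the number
of templates. The base depends only on their condition number.
Data values, weights and annealing schedules can move, create and destroy
solutions, but they cannot push their number beyond this bound.
The same holds for conjunctions of such mixtures.

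The condition number enters because the confinement in
Proposition~\ref{weight} is measured on the scale of the smallest singular
value $\sigma_-$. The weight then admits complex solutions with up to about
$\sqrt{\kappa\Lambda}$ windings per coordinate, and these are counted along
with the real ones. We do not know whether the dependence on $\kappa$ is
necessary. Removing it would extend the exponential bound to affinely
dependent templates, which the present argument does not reach.

\appendix
\section{Counting zeros with a pluriharmonic weight}
\label{psh}

\subsection{Facts from complex analysis}

We use the following standard facts; see \cite{Chirka,Demailly}.
\begin{itemize}
\item[1.] A plurisubharmonic function which attains its maximum on an
irreducible analytic set is constant on it. A compact analytic subset of an
open set in $\C^n$ is finite.
\item[2.] Let $F$ be a holomorphic map between open subsets of $\C^n$, and let
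$v$ be isolated in its fiber. Then $F$ restricts to a finite branched covering
from an arbitrarily small neighborhood of $v$ onto a ball around $F(v)$.
Its degree is the multiplicity $m(v)\ge1$.
\item[3.] Let $F$ be a finite branched covering of a ball, and let $f$ be
continuous and plurisubharmonic on its domain. Then the direct image
$\tau\mapsto\sum_{F(v)=\tau}m(v)f(v)$ is continuous and plurisubharmonic.
(Away from the critical values it is locally a sum of compositions of $f$ with
holomorphic maps, and it extends across them by continuity.)
\end{itemize}

\subsection{The counting inequality}

\begin{Pro}
(Weighted number of zeros)
Let $X\subset\C^n$ be open, $F:X\to\C^n$ holomorphic, and $\phi:X\to\R$
pluriharmonic. Let $G$ be positive definite and $\|v\|^2=\bar v^TG^{-1}v$.
If all sets $\{\phi-\|F\|^2\ge c\}$ are compact, then (\ref{count}) holds for
every $\rho>0$.
\end{Pro}

\begin{prf}
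Let $Y$ be an irreducible component of a fiber of $F$.
It is closed in $X$ and $\|F\|$ is constant on it. So the sets
$Y\cap\{\phi\ge c\}$ are compact, and $\phi$ attains its maximum on $Y$.
By Fact 1, $\phi$ is constant on $Y$. Then $Y$ is compact, hence a point.
Thus all fibers are discrete.

For $\epsilon>0$ the function $f_\epsilon=\max(e^{\rho\phi}-\epsilon,0)$ is
continuous and plurisubharmonic. Put
\[
\Psi_\epsilon(\tau)=\sum_{F(v)=\tau}m(v)f_\epsilon(v)\qquad(\tau\in\C^n).
\]
Fix $\tau_0$. The set
$\mathcal K=\{e^{\rho\phi}\ge\epsilon,\ \|F-\tau_0\|\le1\}$ is compact, so it
contains only finitely many preimages of $\tau_0$.
Choose disjoint neighborhoods of them as in Fact 2.
The rest of $\mathcal K$ is compact, and its image omits a ball around
$\tau_0$. Near $\tau_0$, therefore, $\Psi_\epsilon$ is a finite, possibly
empty, sum of direct images as in Fact 3.
So $\Psi_\epsilon$ is plurisubharmonic on $\C^n$.

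The value of a plurisubharmonic function at the origin is at most its mean over
any sphere $\|\tau\|={\rm const}$. It is therefore at most its gaussian mean,
\[
\Psi_\epsilon(0)\le\frac{\rho^n}{\pi^n\det G}
\int_{\C^n}\Psi_\epsilon(\tau)\,e^{-\rho\|\tau\|^2}\,d\tau .
\]
By Sard's theorem, all multiplicities over almost every $\tau$ equal one.
The area formula, with real Jacobian $|\det DF|^2$, turns the integral into
\[
\int_Xf_\epsilon\,|\det DF|^2\,e^{-\rho\|F\|^2}\,dv .
\]
Letting $\epsilon\downarrow0$ and using $m(v)\ge1$ gives (\ref{count}).
\end{prf}

\begin{thebibliography}{99}
\bibitem{AEH} C.~Am\'endola, A.~Engstr\"om, C.~Haase, Maximum number of modes
of Gaussian mixtures, Information and Inference 9 (2020) 587--600.
\bibitem{AR} C.~Am\'endola, J.~I.~Rodriguez, A ridgeline correspondence
criterion: the number of modes of a Gaussian mixture is finite,
arXiv:2608.28558.
\bibitem{BM} A.~J.~Bray, M.~A.~Moore, Metastable states in spin glasses,
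J.~Phys.~C 13 (1980) L469--L476.
\bibitem{BPPSS} L.~Buhovsky, I.~Polterovich, L.~Polterovich, E.~Shelukhin,
V.~Stojisavljevi\'c, Persistent transcendental B\'ezout theorems,
arXiv:2307.02937.
\bibitem{CW} M.~\'A.~Carreira-Perpi\~n\'an, C.~K.~I.~Williams, An isotropic
Gaussian mixture can have more modes than components, Report EDI-INF-RR-0185,
University of Edinburgh, 2003.
\bibitem{Chirka} E.~M.~Chirka, Complex Analytic Sets, Kluwer, 1989.
\bibitem{CS} M.~Cornalba, B.~Shiffman, A counterexample to the
``transcendental Bezout problem'', Ann.\ of Math.\ 96 (1972) 402--406.
\bibitem{DS} K.~R.~Davidson, S.~J.~Szarek, Local operator theory, random
matrices and Banach spaces, in: Handbook of the Geometry of Banach Spaces,
Vol.~I, North-Holland, 2001, 317--366.
\bibitem{Demailly} J.-P.~Demailly, Complex Analytic and Differential Geometry,
online book, Universit\'e de Grenoble, 2012.
\bibitem{EK} A.~Edelman, E.~Kostlan, How many zeros of a random polynomial are
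real?, Bull.\ Amer.\ Math.\ Soc.\ 32 (1995) 1--37.
\bibitem{EFR} H.~Edelsbrunner, B.~T.~Fasy, G.~Rote, Add isotropic Gaussian
kernels at own risk: more and more resilient modes in higher dimensions,
Discrete Comput.\ Geom.\ 49 (2013) 797--822.
\bibitem{HSW} Y.~Han, Y.~Shen, Y.~Wu, Self-regularization and structural
adaptation of NPMLE for Gaussian mixture models in all dimensions,
arXiv:2610.40566.
\bibitem{Khov} A.~G.~Khovanskii, Fewnomials, American Mathematical Society,
1991.
\bibitem{Lemm} J.~C.~Lemm, How to implement a priori information: a statistical
mechanics approach, arXiv:cond-mat/9808039.
\bibitem{Mal} G.~Malajovich, On the expected number of zeros of nonlinear
equations, arXiv:1106.6014.
\bibitem{Nguyen} H.~D.~Nguyen, Bounds on the number of modes of a Gaussian
mixture density, arXiv:2605.15531.
\bibitem{OK} R.~Okahara, K.~Kobayashi, Three homoscedastic Gaussian components
have at most four modes, arXiv:2610.15369.
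\bibitem{Okuno} A.~Okuno, Unconditional finiteness of the number of critical
points of Gaussian mixture densities, arXiv:2608.30334.
\bibitem{Wang} H.~Wang, On finite Gaussian mixtures: finiteness of the number
of modes and an application to NPMLE, preprint, 2026.
\end{thebibliography}

\end{document}
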